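# A short proof of the quenched exponential law for random maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haydn, Rousseau and Yang proved that, for rapidly mixing random maps of a compact manifold, hitting and return times to small balls are asymptotically exponential for almost every realisation. We give a short proof of both laws, including their version for polynomial mixing. We show, without any rate, that short returns are negligible on almost every fibre. The ergodic theorem then sums the errors along the orbit of the driving system. No distortion, derivative or variance estimate is needed.

## 1. Introduction

Let $\theta$ preserve a probability space $(\Omega,\nu)$. It need not be invertible or ergodic. Let $M$ be a compact Riemannian manifold (an interval is allowed), and let $S(\omega,y)=(\theta\omega,T_\omega y)$ be a measurable skew product. Let $(\mu^\omega)$ be a measurable family of Borel probabilities on $M$ with $(T_\omega)_*\mu^\omega=\mu^{\theta\omega}$. Put
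$$
d\mathbb P=d\mu^\omega d\nu(\omega),\qquad \mu=\int\mu^\omega\,d\nu(\omega),
$$
$$
T^j_\omega=T_{\theta^{j-1}\omega}\circ\dots\circ T_\omega,\qquad
\tau^\omega_B(y)=\inf\{j\ge1:T^j_\omega y\in B\}.
$$
For open balls $B=B(x,r)$, the *quenched exponential laws* for hitting and return times say that, for every $t>0$, as $r\to0$,
$$
\mu^\omega\Big(\tau^\omega_B>\frac t{\mu(B)}\Big)\to e^{-t},
\qquad
\mu^\omega\Big(\tau^\omega_B>\frac t{\mu(B)}\ \Big|\ B\Big)\to e^{-t}.
\tag{1}
$$

### Previous results

Rousseau, Saussol and Varandas [RSV] proved a quenched hitting law for random subshifts and some random expanding maps. Haydn, Rousseau and Yang [HRY, Theorems 2.1–2.3] proved both laws (1), for $\mathbb P$-almost every $(\omega,x)$, under hypotheses recalled in Section 4. Theirs is the only proof I know in that generality. Later proofs treat different settings:

- Aimino, Nicol and Török [ANT] give a shorter proof for finitely many uniformly expanding interval maps. They rely on [HRY] for intermittent maps.
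- Atnip, Froyland, González-Tokman and Vaienti [AFGV] use spectral perturbation, which requires exponential mixing.
- Amorim, Haydn and Vaienti [AHV] obtain compound Poisson laws under polynomial mixing and distortion hypotheses, along sufficiently fast sequences of radii.
- Auer [A] obtains Poisson laws for hitting and return times. He assumes aperiodicity, bounded densities with respect to volume, and stretched exponential mixing of all orders. Unlike [HRY] and this paper, he allows the mixing constants to depend on $\omega$.

### What is new

The main difficulty is to control short returns on all the fibres $\theta^j\omega$, $j\le t/\mu(B)$, together. In [HRY] this is done quantitatively, in the following steps:

1. Bound the measure of the centres with very short returns, uniformly over pairs of fibres and in two ranges of times.
2. Average this bound along the orbit of $\omega$.
3. Treat intermediate returns by distortion.
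4. Bound the variance of $\sum_j\mu^{\theta^j\omega}(B)$.
5. Prove convergence along a special sequence of radii, and interpolate between them.

We replace all five steps by one observation. After division by $\mu(B)$, the mass of $B$ and the mass of its quickly returning part are *bounded* functions of $\omega$. Both converge almost everywhere, by differentiation of measures and one covering argument. Maker's form of the ergodic theorem [M] averages such functions along orbits and needs no rate of convergence.

This also weakens the hypotheses. Distortion is not used, annealed mixing needs no rate, and the conditions on polynomial rates are weaker. The method gives no rate of convergence in (1), and none is asserted in the theorems of [HRY].

The individual tools are known. The recursion in Section 3.4 is that of Hirata, Saussol and Vaienti [HSV], in the quenched form of [RSV]. The covering argument follows Saussol [S1]; see [MR] for random systems. The passage from recurrence to short returns by density appears in [S2], in [PS, Proposition 7.1] and, for a single fibre, in [HRY, §6]. An ergodic lemma of Maker's type is also used in the spectral approach [AFGV].

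We quote only the Borel–Cantelli lemma, Birkhoff's theorem and the Lebesgue–Besicovitch differentiation theorem [F, §§2.8–2.9]:

**(D)** If $\sigma,\sigma'$ are finite Borel measures on $M$, then for $\sigma'$-almost every $x$ the ratio $\sigma(B(x,r))/\sigma'(B(x,r))$ converges, as $r\to0$, to the density of the absolutely continuous part of $\sigma$ with respect to $\sigma'$.

## 2. Statement

Each fibre is partitioned, up to a $\mu^\omega$-null set, into local stable leaves $\gamma^s$. A measurable map $\pi_\omega$ sends each leaf to one of its points. For expanding maps the leaves are points and $\pi_\omega$ is the identity.

Let $p,\kappa,d_0,d_1>0$ and $\eta>1$ satisfy
$$
d_0\,p>\eta+d_1,\qquad d_0\,\kappa>\eta.
\tag{2}
$$
For $B=B(x,r)$ write $B^\pm=B(x,r\pm r^\eta)$. We discard a null set of $\omega$ together with its preimages under the iterates of $\theta$, and assume the following.

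**(H1) Mixing and stable contraction.** For all $\omega$, all $k\ge1$, all Lipschitz $G$, and all bounded measurable $H$ constant on the stable leaves over $\theta^k\omega$,
$$
\Big|\int G\cdot H\circ T^k_\omega\,d\mu^\omega-\mu^\omega(G)\,\mu^{\theta^k\omega}(H)\Big|\le Ck^{-p}\|G\|_{\rm Lip}\|H\|_\infty .
$$
Moreover, $\operatorname{diam}T^k_\omega\gamma^s\le Ck^{-\kappa}$ for each stable leaf over $\omega$.

**(H2) Balls.** The set $X=\bigcup_{K\in\mathbb N}X_K$ has full $\mu$-measure, where $X_K$ is the closed set of $x$ such that, for all $r<1/K$ and all $\omega$,
$$
K^{-1}r^{d_1}\le\mu(B)\le Kr^{d_0},\qquad \mu^\omega(B)\le K\mu(B).
$$

**(H3) Annuli.** For $\mu$-almost every $x$, as $r\to0$,
$$
\alpha_r:=\sup_\omega\mu^\omega(B^+\setminus B^-)=o(\mu(B)).
$$

**(H4) Normalisation.** For every $\theta$-invariant set $A$, we have $\int_A\mu^\omega\,d\nu=\nu(A)\,\mu$. This is automatic if $\nu$ is ergodic.

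Call the system *aperiodic* if $\mathbb P\{(\omega,y):T^j_\omega y=y\}=0$ for all $j\ge1$.

**Theorem.** *Assume (H1)–(H4) and (2). Then both laws (1) hold for $\mathbb P$-almost every $(\omega,x)$, simultaneously for all $t>0$, if and only if the system is aperiodic.*

Section 4 derives all these hypotheses, including aperiodicity, from those of [HRY].

## 3. Proof

By (2), we can fix $v\in(0,d_0)$ with
$$
vp-\eta>d_1,\qquad v\kappa>\eta .
$$
A return to $B(x,r)$ is *short* if it takes at most $r^{-v}$ steps.

### 3.1. Mixing after a gap

Given $\omega$ and integers $n,m$, write
$$
E(U)=\{y:T^j_\omega y\in U\text{ for some }n<j\le m\}.
$$

**Lemma 1.** *If $r$ is small and $n\ge\lfloor r^{-v}\rfloor$, then, uniformly in $\omega,x,n,m$,*
$$
\mu^\omega(B^-)\,\mu^\omega(E(B^-))-C'r^{vp-\eta}
\le\mu^\omega(B\cap E(B))
\le\mu^\omega(B^+)\,\mu^\omega(E(B^+))+C'r^{vp-\eta}.
$$

*Proof.* Let $(U,V)$ be $(B^-,B)$ or $(B,B^+)$. Let $W$ be the concentric ball whose radius is the mean of their radii. Choose $G$ with $1_U\le G\le1_V$ and $\|G\|_{\rm Lip}\le2r^{-\eta}$.

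Put $k=\lfloor n/2\rfloor$, and let $H$ be the indicator of
$$
\{z:\ T^{j-k}_{\theta^k\omega}(\pi_{\theta^k\omega}z)\in W\text{ for some }n<j\le m\}.
$$
It is constant on stable leaves. At the times $j-k$ involved, the orbits of $z$ and $\pi_{\theta^k\omega}z$ are within $Ck^{-\kappa}=O(r^{v\kappa})$ of each other. This is less than $r^\eta/2$ for small $r$, so
$$
1_{E(U)}\le H\circ T^k_\omega\le1_{E(V)}\qquad\mu^\omega\text{-almost everywhere}.
$$
Thus $\int G\cdot H\circ T^k_\omega\,d\mu^\omega$ lies between $\mu^\omega(U\cap E(U))$ and $\mu^\omega(V\cap E(V))$. Likewise, $\mu^\omega(G)\mu^{\theta^k\omega}(H)$ lies between $\mu^\omega(U)\mu^\omega(E(U))$ and $\mu^\omega(V)\mu^\omega(E(V))$. By (H1), these two numbers differ by $O(r^{vp-\eta})$. The two choices of $(U,V)$ give the two inequalities. ∎

### 3.2. Short returns on one fibre

For $x\in X$ define
$$
a_r(\omega,x)=\frac{\mu^\omega(B)}{\mu(B)},\qquad
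b_r(\omega,x)=\frac{\mu^\omega(B\cap\{\tau^\omega_B\le r^{-v}\})}{\mu(B)}.
$$
For $x\in X_K$ and $r<1/K$ we have $0\le b_r\le a_r\le K$. Both functions are jointly measurable in $(\omega,x)$ and left-continuous in $r$. Suprema and limits over $r$ can therefore be computed along the rationals, and are measurable.

**Lemma 2.** *If the system is aperiodic, then $b_r\to0$ almost everywhere for $\nu\times\mu$.*

*Proof.* We first show, without using aperiodicity, that for every $\omega$ and $\mu^\omega$-almost every $y\in X$,
$$
d(T^j_\omega y,y)\ge2j^{-1/v}\quad\text{for all large }j.
\tag{3}
$$
Fix $K$. For large $n$ put $r=4n^{-1/v}$ and
$$
Y_n=\{y\in X_K:\ d(T^j_\omega y,y)<r/2\text{ for some }n<j\le2n\}.
$$
Let $\{x_i\}$ be a maximal $r/2$-separated subset of $X_K$, and let $B_i=B(x_i,r)$. With $m=2n$ we have $Y_n\subset\bigcup_i\big(B_i\cap E(B_i)\big)$.

The balls $B(x_i,r/4)$ are disjoint. Hence there are $O(r^{-d_1})$ of them by (H2), and the balls $B_i^+\subset B(x_i,2r)$ have bounded overlap by comparison of Riemannian volumes. Also, $\mu^\omega(E(B_i^+))\le nK^2(2r)^{d_0}$ by equivariance and (H2). Lemma 1 gives
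$$
\mu^\omega(Y_n)\le\sum_i\Big(\mu^\omega(B_i^+)\,nK^2(2r)^{d_0}+C'r^{vp-\eta}\Big)
=O\big(r^{d_0-v}+r^{vp-\eta-d_1}\big).
$$
Both exponents are positive, so the bound is summable over $n=2^\ell$. The Borel–Cantelli lemma gives (3).

Now put
$$
R_s=\{y:\ d(T^j_\omega y,y)<2\min(s,j^{-1/v})\text{ for some }j\ge1\}.
$$
For $\mathbb P$-almost every $(\omega,y)$, only finitely many $j$ violate the inequality in (3), and aperiodicity gives $d(T^j_\omega y,y)>0$ for each of them. Hence $\mu^\omega(R_s)\downarrow0$ as $s\downarrow0$, for almost every $\omega$.

If $r\le s$, a point of $B$ with a short return to $B$ belongs to $R_s$. Applying (D) to $\sigma=\mu^\omega|_{R_s}$ and $\sigma'=\mu$ gives
$$
\int\limsup_{r\to0}b_r(\omega,x)\,d\mu(x)
\le\int\lim_{r\to0}\frac{\mu^\omega(B\cap R_s)}{\mu(B)}\,d\mu(x)
\le\mu^\omega(R_s).
$$
Let $s\to0$. ∎

### 3.3. Averaging over the fibres

Let $\mathcal I$ be the $\sigma$-algebra of $\theta$-invariant sets.

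**Lemma 3 (Maker).** *Let $g_r$ be uniformly bounded measurable functions on $\Omega$, left-continuous in $r$, with $g_r\to g$ almost everywhere as $r\to0$. Then, for almost every $\omega$,*
$$
\frac1N\sum_{j=1}^Ng_r(\theta^j\omega)\to\mathbb E[g\mid\mathcal I](\omega)
\qquad\text{as }(r,N)\to(0,\infty).
$$

*Proof.* Put $D_s=\sup_{r<s}|g_r-g|$. By Birkhoff's theorem for $g$ and $D_s$, the upper limit of the absolute error is at most $\mathbb E[D_s\mid\mathcal I]$. Along $s=1/\ell$, this tends to $0$ almost everywhere by bounded convergence. ∎

Assume aperiodicity. By (D), $a_r$ converges $\nu\times\mu$-almost everywhere to a function $h$, where $h(\omega,\cdot)\mu$ is the absolutely continuous part of $\mu^\omega$.

Hypothesis (H4) gives $\mathbb E[a_r(\cdot,x)\mid\mathcal I]=1$. By bounded convergence, $\mathbb E[h(\cdot,x)\mid\mathcal I]=1$ for $\mu$-almost every $x$. In particular $\iint h\,d\nu\,d\mu=1$, so the singular parts vanish and $\mathbb P=h\cdot(\nu\times\mu)$.

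Apply Lemma 3 to $a_r(\cdot,x)$ and $b_r(\cdot,x)$, and use Fubini's theorem. For $\mathbb P$-almost every $(\omega,x)$ we obtain
$$
\frac1N\sum_{j=1}^Na_r(\theta^j\omega,x)\to1,\qquad
\frac1N\sum_{j=1}^Nb_r(\theta^j\omega,x)\to0,\qquad
\frac{}{}a_r(\omega,x)\to h>0,\qquad b_r(\omega,x)\to0
\tag{4}
$$
as $(r,N)\to(0,\infty)$. The exceptional set does not involve $t$.

### 3.4. The two laws

Fix $t>0$ and a point $x\in X_K$ satisfying (H3). We omit $x$ from the notation and put $N=\lfloor t/\mu(B)\rfloor$. We claim that, for all $\omega$ and $0\le m\le N$,
$$
\big|\mu^\omega(B\cap\{\tau^\omega_B>m\})-\mu^\omega(B)\,\mu^\omega(\tau^\omega_B>m)\big|
\le\big(b_r(\omega)+\varepsilon_r\big)\mu(B),
\tag{5}
$$
where $\varepsilon_r\to0$ does not depend on $\omega$ or $m$.

The left side is unchanged if $\{\tau^\omega_B>m\}$ is replaced by its complement. With $n=\lfloor r^{-v}\rfloor$, this complement differs from $E(B)$ only within $\{\tau^\omega_B\le n\}$. Replacing it by $E(B)$ changes the first term by at most $b_r(\omega)\mu(B)$, and the second by at most
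$$
K\mu(B)\cdot nK\mu(B)\le K^3r^{d_0-v}\mu(B).
$$
Since $\mu^\omega(E(B^+)\setminus E(B^-))\le N\alpha_r$, Lemma 1 gives
$$
\big|\mu^\omega(B\cap E(B))-\mu^\omega(B)\,\mu^\omega(E(B))\big|
\le\alpha_r+K\mu(B)N\alpha_r+C'r^{vp-\eta}.
$$
This is $o(\mu(B))$ by (H2), (H3) and $N\mu(B)\le t$. So (5) holds.

Now fix $\omega$ such that $(\omega,x)$ satisfies (4).

**Hitting times.** For $0\le j\le N$ put
$$
c_j=\mu^{\theta^j\omega}(B),\qquad q_j=\mu^{\theta^j\omega}\big(\tau_B^{\theta^j\omega}>N-j\big).
$$
Then $q_N=1$, and $q_0$ is the first probability in (1). Equivariance gives
$$
q_{j-1}=q_j-\mu^{\theta^j\omega}\big(B\cap\{\tau_B^{\theta^j\omega}>N-j\}\big).
$$
By (5), $|q_{j-1}-(1-c_j)q_j|\le(b_r(\theta^j\omega)+\varepsilon_r)\mu(B)$. Iterating and using (4),
$$
\Big|q_0-\prod_{j=1}^N(1-c_j)\Big|
\le t\Big(\varepsilon_r+\frac1N\sum_{j=1}^Nb_r(\theta^j\omega)\Big)\to0 .
$$
The product tends to $e^{-t}$, because $\max_jc_j\le K\mu(B)\to0$ and, by (4),
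$$
\sum_{j=1}^Nc_j=N\mu(B)\cdot\frac1N\sum_{j=1}^Na_r(\theta^j\omega)\to t.
$$

**Return times.** Take $m=N$ in (5) and divide by $\mu^\omega(B)$. The two probabilities in (1) differ by at most $(b_r(\omega)+\varepsilon_r)/a_r(\omega)$, which tends to $0$ by (4).

**Necessity of aperiodicity.** Suppose that $\{T^j_\omega y=y\}$ has positive $\mathbb P$-measure. By (D) with $\sigma'=\mu^\omega$, at almost every point $(\omega,x)$ of this set we have $\mu^\omega(\tau^\omega_B\le j\mid B)\to1$. The return law fails there. ∎

## 4. The theorems of Haydn, Rousseau and Yang

In [HRY], $\Omega$ is a full shift. Each fibre has stable and unstable leaves, and each stable leaf meets each unstable leaf in one point. The measure $\mu^\omega$ disintegrates into measures $\mu^\omega_{\gamma^u}$ on unstable leaves. An *$n$-cylinder* is the image of an unstable disk of fixed radius $R$ under an inverse branch of $T^n_\omega$. The hypotheses are:

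- **(I)** $\big|\int G\cdot H\circ T^k_\omega\,d\mathbb P-\mu(G)\mu(H)\big|\le\lambda(k)\|G\|_{\rm Lip}\|H\|_\infty$.
- **(II)** The correlation bound in (H1) holds for almost every $\omega$, with rate $\lambda(k)$.
- **(III)** The distortion on $n$-cylinders is $O(n^{\kappa'})$, where $\kappa'\ge0$.
- **(IV)** For every $\omega$, the $n$-cylinders have diameter at most $\delta(n)=O(n^{-\kappa})$, where $\kappa>1$.
- **(V)** For small $r$ and almost every $\omega$, $r^{d_1}\le\mu(B)\le r^{d_0}$ and $K^{-1}\le\mu(B)/\mu^\omega(B)\le K$.
- **(VI)** For some $\xi\ge\beta>0$ and all $s<r$,
$$
\sup_\omega\mu^\omega\big(B(x,r+s)\setminus B(x,r-s)\big)=O(s^\xi r^{-\beta})\,\mu(B).
$$

We read these with three conventions that the proof in [HRY] also uses.

- **(a)** The contraction rate $\delta(n)$ also bounds $\operatorname{diam}T^n_\omega\gamma^s$ [HRY, §4.1].
- **(b)** The leaf measures satisfy $\mu^\omega_{\gamma^u}(B(x,r))=O(r^{u_0})$ uniformly, with $u_0>0$. This is stated before their Theorem 2.3 and used in their Proposition 3.1.
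- **(c)** The map $T_\omega$ depends only on $\omega_0$, and finite words may be prefixed to sequences [HRY, proof of Proposition 3.1].

Inverse branches have their usual meaning: there are countably many, their images cover the space, and compositions of branches are branches. For the diffeomorphisms of [HRY, §3] there is just one branch.

**Corollary.** *In this setting, (1) holds for all $t>0$, for $\nu$-almost every $\omega$ and $\mu^\omega$-almost every $x$, in each of the following cases:*

1. *$\lambda$ and $\delta$ decay superpolynomially.*
2. *$\lambda(k)=O(k^{-p})$, with $u_0p>1+d_1$ and $u_0\kappa>1$.*

*Case 1 is Theorems 2.1 and 2.2 of [HRY]. Case 2 contains their Theorem 2.3.*

*Proof.* **(H1)–(H3).** Define $\pi_\omega$ by sliding along stable leaves to a fixed unstable leaf. Then (II) and (a) give (H1). Hypothesis (V) gives (H2); one null set of $\omega$ serves for all balls, by approximation from a countable family of balls. Hypothesis (VI) gives (H3) for every $\eta>1$, since $\eta\xi>\beta$.

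**The inequalities (2).** In case 1, take $\eta=2$ and $p,\kappa$ large. In case 2, integrating (b) over the leaves and over $\omega$ shows that (H2) holds with $d_0=u_0$. Take $\eta$ close to $1$.

**(H4).** Let $G$ be Lipschitz with $\mu(G)=0$, viewed as a function on $\Omega\times M$. By (I), $\int G\cdot G\circ S^k\,d\mathbb P\to0$. Expanding the square shows that the Birkhoff averages of $G$ tend to $0$ in $L^2(\mathbb P)$. If $A$ is invariant, each average has integral $\int_A\mu^\omega(G)\,d\nu$ over $A\times M$. This integral is therefore $0$, which gives (H4).

**Aperiodicity.** Fix $n$ and a typical $\omega$. Let $F$ be the set of fixed points of $f=T^n_\omega$. Suppose an inverse branch $\varphi$ of $f$ fixes two points $y,z$ of an unstable $R$-disk $D$ over $\theta^n\omega$. Prefix $k$ copies of $\omega_0\dots\omega_{n-1}$ to $\theta^n\omega$. For the resulting sequence, $\varphi^k(D)$ is an $nk$-cylinder containing $y$ and $z$. By (IV), $d(y,z)\le\delta(nk)\to0$, so $y=z$.

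Every point of $F$ is fixed by some branch, so $F$ meets each unstable leaf over $\theta^n\omega$ in a countable set. By (b), the leaf measures have no atoms. Since $F\subset f^{-1}F$,
$$
\mu^\omega(F)\le\mu^\omega(f^{-1}F)=\mu^{\theta^n\omega}(F)=0 .
$$
The Theorem now gives both cases.

**Comparison with Theorem 2.3 of [HRY].** That theorem assumes $(\beta/\xi+d_1)/p<\min(1,u_0)$. It also assumes either that $\delta$ is superpolynomial, or several inequalities including $\kappa u_0>3+\kappa'$. Either way we may take $u_0\kappa>1$.

It remains to see that $\beta/\xi=1$. Integrate (VI) over $\omega$ and let $s\uparrow r$. Since $\mu$ has no atoms, $\mu(B)=O(r^{\xi-\beta})\mu(B)$ as $r\to0$. This forces $\xi\le\beta$, hence $\xi=\beta$. Their assumption therefore implies $u_0p>1+d_1$. ∎

**Remark.** Convention (c) is used only to prove aperiodicity. It is unnecessary, for one-sided or two-sided shifts, if the standing assumption of [HRY] that $T_\omega^{-1}$ contracts unstable leaves means strict contraction at every step. In that case $y=z$ is immediate.

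One cannot drop both (c) and strict contraction. On the circle with Lebesgue measure, over the fair Bernoulli shift, let $T_\omega$ be the identity if $\omega_0\omega_1=01$ and the doubling map otherwise. The identity never occurs twice in a row, so (I)–(VI) hold with exponential rates. But on a quarter of the fibres every point of $B$ returns at time $1$.
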